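\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ootimes}{\otimes\cdots\otimes}

\title{A short proof of the rank bound for tensor products of $W$-states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partially symmetric rank, tensor rank, $W$-state, roots of unity}
\subjclass[2020]{15A69; 14N07}

\begin{document}

\begin{abstract}
Ballico, Bernardi, Christandl and Gesmundo proved by algebraic geometry that $x^{d_1-1}y\ootimes x^{d_k-1}y$ has partially symmetric rank at most $2^{k-1}(d_1+\cdots+d_k)$. We prove this in a few lines, by summing one explicit polynomial over roots of unity. A variation of the same identity gives the stronger bound $2^{k-1}(d_1+\cdots+d_k-2k+2)$ of Canino, Casarotti and Santarsiero. A separate linear algebra argument shows that, when all $d_i\geq 2$, this last number is the exact value of both the partially symmetric rank and the tensor rank.
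\end{abstract}

\maketitle

\section{Introduction}

Let $S^d\bbC^2\subseteq(\bbC^2)^{\otimes d}$ be the space of symmetric tensors of order $d$. The \emph{partially symmetric rank} $R_{d_1,\dots,d_k}(T)$ of $T\in S^{d_1}\bbC^2\ootimes S^{d_k}\bbC^2$ is the least number of tensors of the form
\begin{equation}\label{eqn: rank one}
v_1^{\otimes d_1}\ootimes v_k^{\otimes d_k},\qquad v_1,\dots,v_k\in\bbC^2,
\end{equation}
that add up to $T$. Scalars can be absorbed in $v_1$, so linear combinations may be used in place of sums. Allowing arbitrary tensor products of vectors as summands gives the \emph{tensor rank} $R(T)\leq R_{d_1,\dots,d_k}(T)$.

Fix a basis $x,y$ of $\bbC^2$. The \emph{$W$-state} of order $d$ is
\[
W_d=\sum_{j=1}^d x^{\otimes (j-1)}\otimes y\otimes x^{\otimes (d-j)},
\]
which corresponds, up to scale, to the monomial $x^{d-1}y$. Products of $W$-states are basic examples of the strict submultiplicativity of rank found by Christandl, Jensen and Zuiddam \cite{CJZ}. The main theorem of Ballico, Bernardi, Christandl and Gesmundo \cite[Thm.~3.6]{BBCG} states that, for $k\geq2$ and $d_1,\dots,d_k\geq3$,
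\begin{equation}\label{eqn: main}
R_{d_1,\dots,d_k}(W_{d_1}\ootimes W_{d_k})\leq 2^{k-1}(d_1+\cdots+d_k).
\end{equation}
Canino, Casarotti and Santarsiero \cite[Thm.~1.1]{CCS} lowered the right-hand side by $2^k(k-1)$. Their bound had been obtained by Ga{\l}\k{a}zka \cite{Gal} for $k=2$, and in \cite[Thm.~3.3]{BBCG} when all $d_i=3$.

\subsection{Motivations}
Two approaches to these bounds appear in the literature. The first reaches \eqref{eqn: main} and the second is elementary. Our aim is a proof with both properties.

\emph{\underline{Rational curves}.} In \cite{BBCG}, the tensor is placed in the span of a zero-dimensional scheme of degree $2^k$. This scheme is shown to lie on a union of $2^k-1$ rational curves, whose ideal is determined by a Gr\"obner degeneration and a comparison of Hilbert polynomials. Sylvester's bound for binary forms is then applied on each curve. The proof in \cite{CCS} uses $2^{k-1}$ curves. It distributes the tensor among their spans by solving a linear system, and computes the ranks of the resulting binary forms with catalecticants.

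\emph{\underline{Interpolation}.} In \cite[Prop.~13]{CJZ}, Bini's interpolation method \cite{Bini} is applied to tensor powers of $(x+ty)^{\otimes d}-x^{\otimes d}$. The outcome is $R(W_d^{\otimes k})\leq 2^k(k(d-1)+1)$, which for large $d$ is about twice the bound \eqref{eqn: main}.

\subsection{Main contributions and structure of the paper}
Section~\ref{section: prelim} records the two facts on which the upper bounds rest: the binomial expansion and the sum of a geometric progression. In Section~\ref{section: upper}, Thm.~\ref{thm: main} proves \eqref{eqn: main} by a closed formula with the required number of terms. No scheme, ideal, linear system or result on binary forms is needed, and a reader interested only in \eqref{eqn: main} can stop there. Thm.~\ref{thm: sharp} adjusts the formula to obtain the bound of \cite{CCS}.

The ingredients of these formulas have precedents. Reading a tensor off a polynomial with values of low rank is the method of \cite{Bini,CJZ}. The central difference $(x+ty)^{\otimes d}-(x-ty)^{\otimes d}$ appears for $d=3$ in \cite[Prop.~14]{CJZ}. Sums over signs and over roots of unity are standard in Waring decompositions of monomials \cite{Fis,BBT}. The closest work is \cite{CCS}: our summands lie on the $2^{k-1}$ curves introduced there. What we add is a choice of points and coefficients in closed form, which reduces the whole proof to an inspection of exponents.

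In Section~\ref{section: lower}, Thm.~\ref{thm: lower} shows that the formula of Thm.~\ref{thm: sharp} has minimal length, even among decompositions without symmetry. For $W_3\otimes W_3$ this is the theorem of Chen and Friedland \cite{CF}. We know of no earlier proof of the general case. We have not been able to consult the very recent preprint \cite{Mon} on ranks of monomials, which may overlap with our statements on partially symmetric rank.

\section{Notation and Preliminaries}\label{section: prelim}

Throughout, $k$ and $d_1,\dots,d_k$ are positive integers, and
\[
D=d_1+\cdots+d_k,\qquad T=W_{d_1}\ootimes W_{d_k}.
\]
For polynomials in $t$ with tensor coefficients, $O(t^m)$ stands for a multiple of $t^m$. Expanding the tensor power gives
\begin{equation}\label{eqn: binomial}
\begin{aligned}
(x+ty)^{\otimes d}&=x^{\otimes d}+tW_d+O(t^2),\\
(x+ty)^{\otimes d}-(x-ty)^{\otimes d}&=2t\bigl(W_d+O(t^2)\bigr),
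\end{aligned}
\end{equation}
where the second line holds because the even powers of $t$ cancel. For integers $n\geq1$ and $m$, and for $c\in\bbC\setminus\{0\}$, summing a geometric progression gives
\begin{equation}\label{eqn: roots}
\sum_{\omega^n=c}\omega^m=
\begin{cases}
n\,c^{m/n}&\text{if $n$ divides $m$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Upper bounds for the partially symmetric rank}\label{section: upper}

\subsection{The main bound}
The following statement contains \cite[Thm.~3.6]{BBCG}.

\begin{theorem}\label{thm: main}
If $D\geq2$, then $R_{d_1,\dots,d_k}(T)\leq 2^{k-1}D$.
\end{theorem}

\begin{proof}
Consider the following polynomial of degree at most $D$:
\[
F(t)=(x+ty)^{\otimes d_1}\otimes\bigotimes_{i=2}^k\Bigl((x+ty)^{\otimes d_i}-(x-ty)^{\otimes d_i}\Bigr).
\]
By \eqref{eqn: binomial},
\[
F(t)=(2t)^{k-1}\Bigl(x^{\otimes d_1}\otimes W_{d_2}\ootimes W_{d_k}+t\,T+O(t^2)\Bigr).
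\]
Thus $t^{-k}F(t)$ has constant term $2^{k-1}T$, and its exponents lie between $-1$ and $D-k$. The only multiple of $D$ in this range is $0$, so \eqref{eqn: roots} yields
\[
T=\frac{1}{2^{k-1}D}\sum_{\omega^D=1}\omega^{-k}F(\omega).
\]
Multiplying out the $k-1$ differences writes each of the $D$ values $F(\omega)$ as a linear combination of $2^{k-1}$ tensors of the form \eqref{eqn: rank one}.
\end{proof}

\subsection{The sharp bound}
Set
\[
P(t_1,\dots,t_k)=(x+t_1y)^{\otimes d_1}\ootimes(x+t_ky)^{\otimes d_k}.
\]
The proof above evaluates $P$ at the points $(\omega,\pm\omega,\dots,\pm\omega)$ with $\omega^D=1$. Fewer points suffice if the equation for $\omega$ depends on the signs. This gives a short proof of \cite[Thm.~1.1]{CCS}.

\begin{theorem}\label{thm: sharp}
Let $d_1,\dots,d_k\geq3$ and $N=D-2k+2$. Let $G$ be the set of the $2^{k-1}N$ points $(\eps_1\omega,\dots,\eps_k\omega)$ with $\eps_1=1$, $\eps_2,\dots,\eps_k\in\{\pm1\}$ and $\omega^N=\eps_1^{d_1}\cdots\eps_k^{d_k}$. Then
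\begin{equation}\label{eqn: sharp}
T=\frac{1}{2^{k-1}N}\sum_{t\in G}\frac{P(t_1,\dots,t_k)}{t_1\cdots t_k}.
\end{equation}
In particular, $R_{d_1,\dots,d_k}(T)\leq 2^{k-1}(D-2k+2)$.
\end{theorem}

\begin{proof}
The Laurent polynomial $P/(t_1\cdots t_k)$ has constant term $T$, and its monomials $t^b=t_1^{b_1}\cdots t_k^{b_k}$ satisfy $-1\leq b_i\leq d_i-1$. It is enough to show that, in this range, $\sum_{t\in G}t^b\neq0$ forces $b=0$.

Suppose the sum is nonzero. Summing first over $\omega$ with \eqref{eqn: roots}, we find that $\sum_i b_i=qN$ for an integer $q$, and that
\[
\sum_{t\in G}t^b=N\prod_{i=2}^k\bigl(1+(-1)^{b_i+qd_i}\bigr).
\]
Hence $b_i+qd_i$ is even for $i\geq2$. It is also even for $i=1$, because $\sum_i(b_i+qd_i)=q(N+D)$ is even. Since $N\geq k+2$ and $-k\leq\sum_i b_i\leq N+k-2$, we have $q=0$ or $q=1$.

If $q=1$, parity gives $b_i\leq d_i-2$ for all $i$, so $\sum_ib_i\leq N-2$, a contradiction. Therefore $q=0$. The $b_i$ are then even, hence nonnegative, and their sum is $0$. So $b=0$.
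\end{proof}

\begin{remark}
In \cite[Remark~3.8]{BBCG}, the bound $1+2^{k-1}D$ is stated over every field $\bbF$ with more than $D$ elements, rank being defined by linear combinations. This also has a direct proof, on the curves used there. For $\Lambda\subseteq\{1,\dots,k\}$, obtain $P_\Lambda(t)$ from $P$ by setting $t_i=t$ for $i\in\Lambda$ and $t_i=0$ otherwise. Then
\[
\sum_\Lambda(-1)^{k-|\Lambda|}P_\Lambda(t)=\bigotimes_{i=1}^k\bigl((x+ty)^{\otimes d_i}-x^{\otimes d_i}\bigr)=t^kT+O(t^{k+1}).
\]
The degree of $P_\Lambda$ is $d_\Lambda=\sum_{i\in\Lambda}d_i<|\bbF|$. By Lagrange interpolation, its coefficient of $t^k$ is a linear combination of $P_\Lambda(0)=x^{\otimes D}$ and $d_\Lambda$ further values. In total, $1+\sum_\Lambda d_\Lambda=1+2^{k-1}D$ tensors suffice.
\end{remark}

\section{Lower bounds on the tensor rank}\label{section: lower}

This section is independent of the proofs above. We attach to any decomposition of $T$ with $r$ terms a sequence of subspaces of $\bbC^r$, and show that their dimension grows by at least $2^{k-1}$ at each step. The argument is in the spirit of the Hilbert function bound for monomials in \cite{CCG}. The algebra $A$ below is the coordinate ring of the scheme used in \cite{BBCG}, and Claim~\ref{claim: surjection} is an analog, without symmetry, of \cite[Lemma~4.1]{BBCG}.

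\begin{theorem}\label{thm: lower}
If $d_1,\dots,d_k\geq2$, then $R(T)\geq 2^{k-1}(D-2k+2)$.
\end{theorem}

\begin{proof}
Let $A=\bbC[s_1,\dots,s_k]/(s_1^2,\dots,s_k^2)$, and let $\lambda(a)$ be the coefficient of $s_1\cdots s_k$ in $a\in A$. The $2^k$ square-free monomials form a basis of $A$. In this basis one sees that the pairing $(a,a')\mapsto\lambda(aa')$ is nondegenerate, and that multiplication by $s_i$ has kernel $s_iA$, of codimension $2^{k-1}$.

Divide the positions $1,\dots,D$ into blocks $B_1,\dots,B_k$, where $B_i$ consists of the $d_i$ positions occupied by $W_{d_i}$. Take a decomposition with nonzero summands,
\[
T=\sum_{p=1}^r\ \bigotimes_{j=1}^D\bigl(\xi_j(p)\,x+\eta_j(p)\,y\bigr).
\]
We view $\xi_j,\eta_j$ as elements of the algebra $\bbC^r$ of functions on $\{1,\dots,r\}$. For each $j$, they have no common zero. Define algebra homomorphisms $e$ and $\pi$ from $\bbC[X_1,Y_1,\dots,X_D,Y_D]$ to $\bbC^r$ and to $A$ by
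\[
e(X_j)=\xi_j,\quad e(Y_j)=\eta_j,\qquad \pi(X_j)=1,\quad \pi(Y_j)=s_i\ \text{ for } j\in B_i.
\]
For $J\subseteq\{1,\dots,D\}$, let $M_J$ be the span of the monomials $\prod_{j\in J}Z_j$ with $Z_j\in\{X_j,Y_j\}$, and let $V_J=e(M_J)\subseteq\bbC^r$. We have
\begin{equation}\label{eqn: coordinates}
\sum_{p=1}^r e(f)(p)=\lambda(\pi(f))\qquad\text{for all } f\in M_{\{1,\dots,D\}}.
\end{equation}
Indeed, on a monomial both sides equal the corresponding coordinate of $T$. This is $1$ if the monomial has exactly one $Y$ from each block, and $0$ otherwise.

Call $J$ \emph{admissible} if $J$ and its complement $J^c$ both meet every block. In this case $\pi(M_J)=\pi(M_{J^c})=A$.

\begin{claim}\label{claim: surjection}
If $J$ is admissible, the rule $\pi_J(e(f))=\pi(f)$, for $f\in M_J$, defines a linear surjection $\pi_J:V_J\to A$.
\end{claim}
\begin{quote}
\begin{proof}[Proof of Claim \ref{claim: surjection}]
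Let $f\in M_J$ with $e(f)=0$. By \eqref{eqn: coordinates}, $\lambda(\pi(f)\pi(g))=0$ for every $g\in M_{J^c}$. Since $\pi(M_{J^c})=A$, nondegeneracy gives $\pi(f)=0$. So $\pi_J$ is well defined, and its image is $\pi(M_J)=A$.
\end{proof}
\end{quote}

\begin{claim}\label{claim: growth}
If $j\notin J$, and both $J$ and $J'=J\cup\{j\}$ are admissible, then $\dim V_{J'}\geq\dim V_J+2^{k-1}$.
\end{claim}
\begin{quote}
\begin{proof}[Proof of Claim \ref{claim: growth}]
Let $K=\{v\in V_J:\eta_jv=0\}$ and
\[
U=\xi_jK+\eta_jV_J\subseteq V_{J'}.
\]
Functions in $K$ are supported on the zero set of $\eta_j$. On this set $\xi_j$ never vanishes, while every function in $\eta_jV_J$ is zero. Hence $\dim\xi_jK=\dim K$ and the sum is direct, so
\[
\dim U=\dim K+\dim\eta_jV_J=\dim V_J.
\]

Let $B_i$ be the block containing $j$. For $v\in V_J$ we have
\[
\pi_{J'}(\xi_jv)=\pi_J(v),\qquad \pi_{J'}(\eta_jv)=s_i\pi_J(v).
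\]
If $v\in K$, the second equality gives $s_i\pi_J(v)=0$, that is, $\pi_J(v)\in s_iA$. Therefore $\pi_{J'}(U)\subseteq s_iA$. As $\pi_{J'}$ is onto, $U$ has codimension at least $2^{k-1}$ in $V_{J'}$.
\end{proof}
\end{quote}

Start from a set $J$ with one position in each block. It is admissible because $d_i\geq2$, and $\dim V_J\geq2^k$ by Claim~\ref{claim: surjection}. Add positions one at a time until exactly one position of each block is left out. This takes $D-2k$ steps, and all the sets involved are admissible. By Claim~\ref{claim: growth},
\[
r\geq 2^k+(D-2k)\,2^{k-1}=2^{k-1}(D-2k+2).\qedhere
\]
\end{proof}

\begin{corollary}\label{corol: exact}
If $d_1,\dots,d_k\geq2$, then
\[
R(T)=R_{d_1,\dots,d_k}(T)=2^{k-1}(d_1+\cdots+d_k-2k+2).
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm: lower}. When all $d_i\geq3$, the upper bound is Theorem~\ref{thm: sharp}. For $T=W_2$, it follows from $2W_2=(x+y)^{\otimes2}-(x-y)^{\otimes2}$. By the same identity, each additional factor $W_2$ at most doubles the partially symmetric rank, and it exactly doubles the right-hand side.
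\end{proof}

\section{Conclusions}

The bound \eqref{eqn: main} follows from a single sum over roots of unity, and the variant \eqref{eqn: sharp} is a decomposition of minimal length. In particular $R(W_3^{\otimes k})=(k+2)2^{k-1}$, so \cite[Thm.~3.3]{BBCG} is tight for every $k$. For $k=3$ this confirms the value $20$, for which numerical evidence is reported in \cite{BBCG}.

The lower bound moves one position at a time, and it does not apply when positions are grouped. For example, the Kronecker square of $W_3$ has rank $7$ \cite{YCGD}, whereas $W_3\otimes W_3$ has rank $8$. We have also left aside products of other binary monomials.

\begin{question}
Does every product $x^{a_1}y^{b_1}\ootimes x^{a_k}y^{b_k}$ have a partially symmetric decomposition, with points given by roots of unity, whose length equals its tensor rank?
\end{question}

\end{document}
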